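# Merging two paths: a short proof of the logarithmic integrality gap for asymmetric path TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friggstad, Salavatipour and Svitkina proved that a solution of cost $L$ to the asymmetric path TSP relaxation yields a Hamiltonian path of length at most $(2\log_2 n+1)L$. We give a short elementary proof with a slightly better constant. The new step is that any two $s$–$t$ paths can be merged into one at extra cost $2L$, by a mergesort in which two growing balls make the comparisons. The same lemma gives short proofs of their theorems on relaxed cut constraints and on directed latency. It also improves the general bound on the path integrality ratio, in terms of the tour ratio $\rho$, from $4\rho-3$ to $3\rho-2$.

## 1. Introduction

Let $V$ be a set of $n$ vertices, and let $s,t\in V$ be distinct. The distances $d(u,v)\ge0$ satisfy $d(u,u)=0$ and the triangle inequality, but need not be symmetric.

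For a vector $x\ge0$ on the arcs, let $\mathrm{in}(S)$ and $\mathrm{out}(S)$ be its total value on the arcs entering and leaving a set $S$. Its *cost* is $\sum_{y,z}d(y,z)x_{yz}$. It is a *unit $s$–$t$ flow* if its net outflow is $1$ at $s$, $-1$ at $t$, and $0$ elsewhere. The *path LP* asks for a cheapest unit $s$–$t$ flow with $\mathrm{in}(S)\ge1$ for every nonempty $S\subseteq V\setminus\{s\}$. The version in [FSS] also forbids flow into $s$ and out of $t$; we do not need that restriction.

**Theorem 1.** *If the path LP has a feasible solution of cost $L$, then a Hamiltonian $s$–$t$ path of length at most*
$$(1+3\log_3 n)\,L\ \le\ (1+2\log_2 n)\,L$$
*can be found in polynomial time, without solving the LP.*

The right-hand bound is the main theorem of Friggstad, Salavatipour and Svitkina [FSS, Theorem 1.1].

### Previous proofs

The proof in [FSS] accumulates $2\log_2n+1$ path–cycle covers in one flow. After each round it removes the Eulerian part, chooses representatives using vertex labels, and shortcuts the remaining paths. An amortized analysis on an auxiliary forest bounds the labels, and a majority argument extracts one path at the end. The cost of each cover is bounded using the splitting-off theorem of Frank and Jackson.

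Later work obtains better asymptotic bounds with heavier tools.

* Friggstad, Gupta and Singh [FGS] prove $O(\log n/\log\log n)$ using narrow cuts and thin trees.
* Köhne, Traub and Vygen [KTV] prove $4\rho-3$, where $\rho$ is the integrality ratio for tours. They use laminar optimal dual solutions, the structure of tight sets, and a separate bound on dual potentials. With the classical estimate $\rho\le\log_2 n$ [FGM, W], this gives only $4\log_2n-3$.
* Constant bounds follow from the framework of Svensson, Tarnawski and Végh [STV], refined in [TV, V]. The best one I know is about $12.26$, due to Hajiaghayi and Yun [HY].

Li's recent reduction from paths to tours [Li] concerns approximation ratios rather than integrality ratios.

### What is new

The contribution to Theorem 1 is the proof, since constant bounds are already known. The proof rests on a merging lemma (Lemma 2), which to my knowledge is new. With it, the theorem follows from a two-case induction that passes only a vertex set to the next round. The accumulated flow, the choice of representatives, the amortization and the majority argument all disappear. We also replace splitting-off by a short direct calculation (Lemma 3).

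**Section 2 is the entire proof.** It uses only the max-flow min-cut theorem and the duality and polynomial solvability of the assignment problem.

Sections 3 and 4 are applications. They reprove the relaxed-cut theorem and the directed latency theorem of [FSS] (their Theorems 1.2 and 1.5), and they prove the new bound $3\rho-2$.

### Borrowed ideas

Recursing on one vertex per cycle is due to Frieze, Galbiati and Maffioli [FGM]. Path–cycle covers come from Lam and Newman [LN]. Merging $s$–$t$ paths and adding a return arc come from Feige and Singh [FS], and [KTV] charged such merges to the LP. Inequality (1) below is the uncrossing argument behind the chain of narrow cuts in [AKS, FGS]. Charging growing sets to an LP is the usual primal–dual technique [GW].

## 2. Proof of Theorem 1

Let $W\subseteq V\setminus\{s,t\}$. A *$W$-path* is a simple $s$–$t$ path whose set of inner vertices is exactly $W$. We write $d(P)$ for the length of a walk $P$, and $P[u,v]$ for a segment of a path. By the triangle inequality, skipping vertices never lengthens a walk.

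Throughout this section, $x$ is a unit $s$–$t$ flow of cost at most $L$. It appears only in the analysis. We say that $x$ *$\alpha$-serves* $W$ if
$$\mathrm{in}(S)\ge\alpha\qquad\text{whenever } s\notin S\text{ and }S\cap W\neq\emptyset .$$
This property passes to subsets of $W$. Theorem 1 needs only $\alpha=1$.

### 2.1 Merging two paths

**Lemma 2.** *Suppose $x$ $\alpha$-serves $W$, where $\alpha>1/2$. Given simple $s$–$t$ paths $P$ and $Q$ whose inner vertices partition $W$, we can find in polynomial time a $W$-path of length at most*
$$d(P)+d(Q)+\frac{2L}{2\alpha-1}.$$

**Proof.** Keep a pointer $p$ on $P$, a pointer $q$ on $Q$, and a clock $\theta$. Initially $p=q=s$ and $\theta=0$. Let $\tau(u)$ be the time at which a pointer arrives at $u$. Define two growing sets
$$
\begin{aligned}
S&=\{z\in V:\ \tau(u)+d(z,u)\le\theta\ \text{ for some }u\in P[s,p]\},\\
T&=\{z\in V:\ \tau(u)+d(z,u)\le\theta\ \text{ for some }u\in Q[s,q]\}.
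\end{aligned}
$$
Repeat the following until a pointer reaches $t$.

> If $q\in S$, advance $q$ by one vertex. Otherwise, if $p\in T$, advance $p$ by one vertex. Otherwise, run the clock until $q\in S$ or $p\in T$.

There are at most $n$ advances, and each waiting time is a minimum of $O(n)$ known numbers. Let $\theta^*$ be the final time.

*The paths can be merged at extra cost $\theta^*$.* For each $u\in P[s,p]$ we maintain an $s$–$t$ walk $R_u$ that

* visits all of $Q$ and all vertices of $P$ strictly before $u$,
* ends with the segment $Q[q,t]$, and
* has length at most $d(Q)+d(P[s,u])+\tau(u)$.

We maintain the same with the roles of $P,p$ and $Q,q$ exchanged. Initially the two required walks are $Q$ and $P$ themselves.

By symmetry, consider an advance of $q$ to its successor $q'$. The existing walks remain valid, so we need only construct $R_{q'}$. Since $q\in S$, some $u\in P[s,p]$ has $\tau(u)+d(q,u)\le\tau(q')$. In $R_u$, replace the final segment $Q[q,t]$ by the step from $q$ to $u$ followed by $P[u,t]$. The new walk visits all of $P$ and all vertices of $Q$ before $q'$, and it ends with $P[p,t]$. Its length is at most
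$$d(Q[s,q])+d(P)+\tau(u)+d(q,u)\ \le\ d(P)+d(Q[s,q'])+\tau(q'),$$
as required.

At the end, $R_t$ visits all of $P$ and $Q$ and has length at most $d(P)+d(Q)+\theta^*$. Shortcut it to a $W$-path.

*The clock stops by time $2L/(2\alpha-1)$.* Put $I=S\cap T$. While the clock runs, we have $p\in S\setminus T$, $q\in T\setminus S$ and $s\in I$. So $S\setminus T$ and $T\setminus S$ both meet $W$ and avoid $s$.

An arc entering one of the disjoint sets $S\setminus T$, $T\setminus S$, $I$ must enter $S$, enter $T$, or leave $I$. Hence
$$2\alpha+\mathrm{in}(I)\le\mathrm{in}(S)+\mathrm{in}(T)+\mathrm{out}(I).$$
A unit flow has $\mathrm{out}(I)\le\mathrm{in}(I)+1$, so
$$\mathrm{in}(S)+\mathrm{in}(T)\ge2\alpha-1.\tag{1}$$

Once a vertex $z$ lies in $S$, any vertex $y$ lies in $S$ at most $d(y,z)$ time units later. So the arc $(y,z)$ enters $S$ for at most $d(y,z)$ time units, and $\int_0^{\theta^*}\mathrm{in}(S)\,d\theta\le L$. The same holds for $T$. Integrating (1) gives $(2\alpha-1)\theta^*\le2L$. ∎

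### 2.2 Covers

A *cover* of $W$ consists of an $s$–$t$ path and zero or more cycles, each cycle having at least two vertices, whose vertex sets partition $W\cup\{s,t\}$. Equivalently, it is a successor bijection $W\cup\{s\}\to W\cup\{t\}$ with no fixed point. So finding a shortest cover is an assignment problem.

The next statement is essentially [FSS, Lemma 2.2]. We prove it without splitting-off.

**Lemma 3.** *If $x$ $1$-serves $W$, then a shortest cover of $W$ has length at most $L$.*

**Proof.** By assignment duality, the shortest length equals $\sum_v b_v-\sum_u a_u$ for some numbers $a_u$ ($u\in W\cup\{s\}$) and $b_v$ ($v\in W\cup\{t\}$) with
$$b_v\le a_u+d(u,v)\qquad\text{for all }u\ne v.$$
For $z\in V$, let
$$g(z)=\min_{u\in W\cup\{s\}}\bigl(a_u+d(u,z)\bigr).$$
For $v\in W$, let $g_v(z)$ be the same minimum with $u=v$ omitted, and put $h_v=g_v-g\ge0$. At each $z$, at most one $h_v(z)$ is positive, because that $v$ must be the unique minimizer.

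For every arc $(y,z)$ we have
$$g(z)-g(y)+\sum_{v\in W}\max\{0,\ h_v(z)-h_v(y)\}\ \le\ d(y,z).\tag{2}$$
Indeed, the left side equals either $g(z)-g(y)$ or $g_v(z)-g_v(y)$ for one $v$. Both are at most $d(y,z)$ by the triangle inequality.

Multiply (2) by $x_{yz}$ and sum over all arcs. The $g$-terms sum to $g(t)-g(s)$. By max-flow min-cut, $x$ dominates a unit $s$–$v$ flow for each $v\in W$, so the $h_v$-terms sum to at least $h_v(v)-h_v(s)$. Therefore
$$L\ \ge\ g(t)+\sum_{v\in W}h_v(v)-\Bigl(g(s)+\sum_{v\in W}h_v(s)\Bigr).$$
Here $g(t)\ge b_t$, and $h_v(v)=g_v(v)-g(v)\ge b_v-a_v$. The expression in parentheses equals $g(s)$ or some $g_v(s)$, so it is at most $a_s$. Thus $L\ge\sum_v b_v-\sum_u a_u$. ∎

### 2.3 The induction

Put $K(m)=1+3\log_3m$. Then $K(m/3)+3=K(m)$. Also $K(2m/3)+1\le K(m)$, because $(3/2)^3\ge3$.

**Proposition 4.** *If $x$ $1$-serves $W$, we can find in polynomial time a $W$-path of length at most $K(m)L$, where $m=\max\{1,|W|\}$.*

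**Proof.** Compute a shortest cover of $W$. By Lemma 3 its length is at most $L$. Let $Q$ be its path. If it has no cycles, return $Q$.

Otherwise, let $Z$ consist of one arbitrary vertex from each cycle. The cycles can be spliced into any path that visits $Z$, at extra cost at most their total length.

* **If $|Z|\ge m/3$,** recurse on $Z$ together with the inner vertices of $Q$. Every cycle loses a vertex, so this set has size at most $2m/3$. Splice in the cycles. The length is at most $K(2m/3)L+L\le K(m)L$.
* **If $|Z|<m/3$,** recurse on $Z$ alone. Splice in the cycles, and merge the result with $Q$ by Lemma 2. The cycles and $Q$ together have length at most $L$, so the total is at most $K(m/3)L+L+2L=K(m)L$.

In all, the algorithm solves $O(\log n)$ assignment problems and performs $O(\log n)$ merges. ∎

Take $W=V\setminus\{s,t\}$. Since $2^3\le3^2$, we have $3\log_3n\le2\log_2n$. **This proves Theorem 1.**

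*Remark.* For $\alpha=1$, the constant $2$ in Lemma 2 is best possible. In the examples of [FGS], shown in [KTV, Figure 1], two paths of length zero cover all vertices, the LP value is $k$, and every Hamiltonian path has length at least $2k-1$.

## 3. Two consequences of merging

From now on, write $K=K(n)$.

**Lemma 5.** *Suppose a unit $s$–$t$ flow $x$ of cost at most $L$ $\alpha$-serves $W$, where $0<\alpha\le1$. Given $D\ge0$, we can find in polynomial time $s$–$t$ paths $P_1,\dots,P_k$, for some $k\geq 1$, whose inner vertices partition $W$ and which satisfy*
$$\sum_i d(P_i)+(k-1)D\ \le\ K\,\frac{L+(1-\alpha)D}{\alpha}.$$

**Proof.** Add a return arc from $t$ to $s$ of length $D$, and let $d'$ be the resulting shortest-path metric. Add $1-\alpha$ to $x_{ts}$, and then divide the whole vector by $\alpha$. The result is a unit $s$–$t$ flow that $1$-serves $W$ and has $d'$-cost at most $(L+(1-\alpha)D)/\alpha$.

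Apply Proposition 4 in the metric $d'$. Each arc $(y,z)$ of the resulting path has $d'$-length either $d(y,z)$ or $d(y,t)+D+d(s,z)$. At each arc with $d'(y,z)<d(y,z)$, end the current path by going from $y$ to $t$, and start a new one by going from $s$ to $z$. ∎

**Theorem 6.** *Given $L$ and $1/2<\alpha\le1$ such that some unit $s$–$t$ flow of cost at most $L$ $\alpha$-serves $W$, we can find in polynomial time a $W$-path of length at most*
$$\frac{KL}{\alpha(2\alpha-1)}\ \le\ \frac{4\log_2n+2}{2\alpha-1}\,L.$$

**Proof.** Apply Lemma 5 with $D=2L/(2\alpha-1)$, so that $L+(1-\alpha)D=L/(2\alpha-1)$. Then merge the $k$ paths one at a time by Lemma 2, at total extra cost at most $(k-1)D$. ∎

This implies [FSS, Theorem 1.2], whose numerator is $6\log_2n+3$. A bound independent of $n$ is known by deeper methods [FSw].

Next, let $\rho$ be the integrality ratio for asymmetric tours. This means the following. If a digraph with nonnegative lengths has a circulation of cost $C$ that sends at least one unit into every nonempty proper vertex set, then it has a spanning closed walk of length at most $\rho C$.

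**Theorem 7.** *The integrality ratio of the path LP is at most $3\rho-2$.*

**Proof.** We insert Lemma 2 into the reduction of [FS, KTV]. Let $x$ be a feasible solution of cost $L$. Add a vertex $r$, an arc $(t,r)$ of length $2L$, and an arc $(r,s)$ of length $0$. Put one unit of flow on both arcs. This gives a circulation of cost $3L$. It sends at least one unit into every nonempty set avoiding $s$, and hence, by conservation, into every nonempty proper set.

Take a spanning closed walk of length at most $3\rho L$, and suppose it visits $r$ exactly $k\ge1$ times. Deleting $r$ leaves $k$ walks from $s$ to $t$ that cover $V$ and have total length at most $3\rho L-2kL$. Shortcut them to paths with disjoint interiors. Merging these by Lemma 2 adds at most $2(k-1)L$. ∎

## 4. Directed latency

The *latency* of a vertex on a Hamiltonian $s$–$t$ path is its distance from $s$ along the path. The goal is to minimize the sum of the latencies. Blauth and Mousavi [BM] give a polynomial-time constant-factor approximation, but it is not relative to an LP relaxation. We reprove the LP-relative result [FSS, Theorem 1.5].

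The relaxation in [FSS] has nonnegative variables $\ell(v)$, order variables $\pi_{uw}$ and $\pi_{uwv}$, and flows $f^v$. It minimizes $\sum_{v\ne s}\ell(v)$, and it is solvable in polynomial time by minimum-cut separation. We use only the following constraints, in which $u,w,v$ are distinct.

1. $\pi_{uw}+\pi_{wu}=1$, and $\pi_{su}=\pi_{ut}=1$ for $u\notin\{s,t\}$.
2. $\pi_{uw}=\pi_{vuw}+\pi_{uvw}+\pi_{uwv}$.
3. $\ell(v)\ge\bigl(d(s,u)+d(u,w)+d(w,v)\bigr)\pi_{uwv}$.
4. For $v\ne s$, $f^v$ is a unit $s$–$v$ flow of cost at most $\ell(v)$. It sends at least $\pi_{uv}$ into every set that contains $u$ and avoids $s$.

**Theorem 8.** *From a feasible solution we can find in polynomial time a Hamiltonian $s$–$t$ path of total latency $O(\log n)\sum_{v\ne s}\ell(v)$.*

The pivots, the increasing thresholds and inequality (3) below come from [FSS]. We dispense with their scaling step, their distance buckets, and their separate theorem for $\alpha\le1/2$.

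**Proof.** The case $n=2$ is immediate from constraint 4, so assume $n\ge3$. Constraint 2 gives $\pi_{uw}\le\pi_{vw}+\pi_{uwv}$. Together with constraints 1 and 3, this yields
$$(\pi_{uw}+\pi_{wv}-1)\bigl(d(u,w)+d(w,v)\bigr)\le\ell(v).\tag{3}$$
Applying (3) to a triple $(s,u,w)$ with $u\ne t$ gives
$$\pi_{uw}\,d(u,w)\le\ell(w).\tag{4}$$

*The phases.* Put $J=\lceil\log_{4/3}n\rceil$ and $\beta_j=\frac23+\frac{j}{6J}$. Start with $U=V\setminus\{s,t\}$. While $U\neq\emptyset$, perform phase $j=1,2,\dots$ as follows.

Let $m_j=|U|$. Let $H$ consist of the $\lceil m_j/2\rceil$ vertices of $U$ with smallest $\ell$, and put $M_j=\max_{u\in H}\ell(u)$. By constraint 1 and averaging, some pivot $v_j\in H$ has $\pi_{uv_j}\ge\frac12$ for at least half of the other vertices $u\in H$. Define
$$A_j=\{u\in U\setminus\{v_j\}:\pi_{uv_j}\ge\beta_j\},\qquad
B_j=\{u\in H\setminus\{v_j\}:\tfrac12\le\pi_{uv_j}<\beta_j\}.$$
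Remove $A_j\cup B_j\cup\{v_j\}$ from $U$.

Each phase removes at least $m_j/4$ vertices. So there are at most $J$ phases, and always $\frac23\le\beta_j\le\frac56$.

*The walk.* Put $v_0=s$. In phase $j$ we walk from $v_{j-1}$ to $v_j$ through $A_j$, and then visit $B_j$ by round trips from $v_j$.

The flow $f^{v_j}$ has cost at most $M_j$ and $\frac23$-serves $A_j$. Theorem 6, with sink $v_j$, gives an $s$–$v_j$ path through $A_j$ of length at most $\frac92KM_j$.

For $j>1$, replace the first vertex of this path by $v_{j-1}$. Its second vertex $w$ survived phase $j-1$, so $\pi_{v_{j-1}w}>1-\beta_{j-1}\ge\frac16$. If $w=v_j$, then (4) gives $d(v_{j-1},w)\le6M_j$. Otherwise $w\in A_j$, so
$$\pi_{v_{j-1}w}+\pi_{wv_j}-1>\beta_j-\beta_{j-1}=\frac1{6J},$$
and (3) gives $d(v_{j-1},w)\le6JM_j$.

The same flow $\frac12$-serves $B_j$. Lemma 5 with $D=6M_j$ gives $k$ paths from $s$ to $v_j$ that cover $B_j$ and have total length at most $8KM_j-6(k-1)M_j$. Every $u\in B_j$ has $\pi_{v_ju}>\frac16$ and $\ell(u)\le M_j$, so $d(v_j,u)\le6M_j$ by (4). Replacing $s$ by $v_j$ therefore turns these paths into round trips of total length at most $(8K+6)M_j$.

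Thus phase $j$ has length at most $CM_j$, where $C=13K+6J+6=O(\log n)$. After the last phase, step from its pivot to $t$. By (4), this step has length at most $\ell(t)$. Finally, keep only the first visit to each vertex.

*The latency.* Phase $j$ delays at most $m_j+1\le2m_j$ vertices, counting $t$. So the total latency is at most $2C\sum_jm_jM_j+\ell(t)$.

For $r\ge0$, let $N(r)$ be the number of vertices $v\ne s$ with $\ell(v)>r$. If $M_j>r$, then $m_j\le2N(r)$ by the choice of $H$. Since $m_{j+1}\le\frac34m_j$, the numbers $m_j$ with $M_j>r$ sum to at most $8N(r)$. Hence
$$\sum_jm_jM_j=\int_0^\infty\sum_{j:\,M_j>r}m_j\,dr\ \le\ 8\int_0^\infty N(r)\,dr=8\sum_{v\ne s}\ell(v).$$
The total latency is therefore at most $(16C+1)\sum_{v\ne s}\ell(v)$. ∎
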